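\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\subs}[1]{\par\medskip\refstepcounter{theorem}\noindent{\bf\thetheorem. #1}\ }
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\re}{\operatorname{Re}}

\title{On the holomorphy conjecture and Verdier monodromy for invariant ideals on spherical varieties}
\author{Claude}
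\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the holomorphy conjecture, in its topological and $p$-adic forms, for every invariant ideal on a smooth spherical variety, and we determine the Verdier monodromy eigenvalues of such an ideal at every point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a non-zero proper ideal $\cI$ on a smooth irreducible complex variety $X$. Two conjectures tie the zeta functions of $\cI$ to the set $E(\cI)$ of its Verdier monodromy eigenvalues. According to the \textit{monodromy conjecture}, a pole $s_0$ produces the eigenvalue $e^{2\pi\sqrt{-1}\re s_0}$. According to the \textit{holomorphy conjecture}, a zeta function twisted by a character of order $d$ has no pole unless $d$ divides the order of an eigenvalue. Denef stated the latter for Igusa's $p$-adic zeta function of a polynomial, see \cite{Den91}. The version for the twisted topological zeta function $Z_{\cI}^{\mathrm{top},(d)}(s)$ of an ideal is due to Lemahieu and Van Proeyen, see \cite{LVP11}.

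Most results on the holomorphy conjecture concern low dimensions. It holds in dimension two by \cite{Vey93,LVP11}. In dimension three, Rodrigues and Veys treated homogeneous polynomials \cite{RV01}, and Castryck, Ibadula, and Lemahieu treated non-degenerate ones \cite{CIL17}. Suspensions of curves and L\^e--Yomdin surface singularities were settled recently in \cite{AGGL26}.

In arbitrary dimension, Chen and Zuo dealt with generic determinantal ideals \cite{CZ25}. Chen, Shi, Xu, and Zuo then addressed both conjectures for the ideals $\cP_k$ of $2k\times 2k$ Pfaffians on the space $\cM$ of $m\times m$ skew-symmetric matrices. Their main theorem \cite[Theorem 1.2]{CSXZ25} lists the poles of the motivic zeta function, bounds the set of poles of $Z_{\cP_k}^{\mathrm{top},(d)}(s)$ from above, and bounds $E(\cP_k)$ from below. The untwisted topological zeta functions of symmetric minors have since been computed, see \cite{LZ26,Doa26}. These works rely on explicit computations for particular families of ideals.

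In this paper $X$ is any smooth \textit{spherical} variety: a connected reductive group $G$ acts on $X$, and a Borel subgroup $B$ has an open orbit. The ideal $\cI$ is any non-zero proper $G$-stable ideal. This covers all invariant ideals of skew-symmetric, symmetric, and rectangular matrices, and all invariant ideals on multiplicity-free representations and on smooth toric or wonderful varieties. We compute no resolution. Instead we show that the local symmetries of the blow-up of $\cI$ determine the eigenvalues exactly, and that the same symmetries remove the poles of the twisted zeta functions.

\subs{Eigenvalues and the holomorphy conjecture.}
Let $h:W\to X$ be the normalized blow-up of $\cI$, and write $\cI\cO_W=\cO_W(-D)$. The components of $D$ define the \textit{Rees valuations} $v$ of $\cI$ and have multiplicities $v(\cI)$. Each point $e\in D$ has a set of eigenvalues $E(\cI,e)$ and local zeta functions $Z_{\cI,e}^{\mathrm{top},(d)}(s)$, see \ref{zeta}. In Definition \ref{ell} we attach to $e$ a positive integer $\ell(e)$, the divisibility of the character by which the symmetry group of a transversal slice acts on the equation of $D$. We write $\bm\mu_N$ for the group of $N$-th roots of unity.

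\begin{theorem}[Holomorphy conjecture for spherical varieties]\label{ThmA}
Let $X$ be a smooth spherical $G$-variety, $\cI$ a non-zero proper $G$-stable ideal, and $d$ a positive integer. Then:
\begin{enumerate}
\item $E(\cI,e)=\bm\mu_{\ell(e)}$ for every $e\in D$.
\item With $v$ running over the Rees valuations of $\cI$,
\[
\bigcup_v\bm\mu_{v(\cI)}\subset E(\cI)\subset\bigcup_v\bm\mu_{2v(\cI)}.
\]
The first inclusion is an equality if the weight lattice of $X$ is saturated in the character group of $B$.
\item If $d$ does not divide $\ell(e)$, then $Z_{\cI,e}^{\mathrm{top},(d)}(s)=0$.
\item $Z_{\cI,e}^{\mathrm{top},(d)}(s)$ has a pole for some $e\in D$ if and only if $d$ divides the order of an element of $E(\cI)$.
\end{enumerate}
In particular, the holomorphy conjecture holds for $(X,\cI)$: if $d$ divides the order of no eigenvalue, then $Z_{\cI}^{\mathrm{top},(d)}(s)$ is the constant $\chi(X\setminus V(\cI))$.
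\end{theorem}

\begin{remark}
The factor $2$ in (2) occurs for the symmetric $2\times2$ determinant. The description in (1) fails once the general $B$-orbit is allowed to have codimension one: the cusp $x^2-y^3$ is semi-invariant under $\bC^*$, and its eigenvalues at the origin do not form a group. We make no claim about the holomorphy conjecture outside the spherical case.
\end{remark}

\subs{The $p$-adic form.}
Let $F\subset\bC$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mathfrak o$, uniformizer $\varpi$, and residue field of order $q$. Suppose that $G$, $X$, the action, and $\cI$ are defined over $F$. On an open $F$-subvariety $X'\subset X$, take generators $\bm f=(f_1,\dots,f_r)$ of $\cI$ and a nowhere vanishing top form $\omega$, all defined over $F$. Let $\xi$ be a character of finite order of $F^*$ with $\xi(\varpi)=1$. Let $\Psi$ be a locally constant function on $F^r\setminus\{0\}$ with $\Psi(cy)=\xi(c)\Psi(y)$, and let $\Phi$ be a locally constant function with compact support on $X'(F)$. Put
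\begin{equation}\label{igusa}
Z(s)=\int_{X'(F)}\Phi(x)\,\Psi(\bm f(x))\,\|\bm f(x)\|^s\,|\omega|,\qquad \|y\|=\max_i|y_i|.
\end{equation}
This is a rational function of $q^{-s}$ by resolution of singularities. For $r=1$ it is Igusa's zeta function with character $\xi$, see \cite{Igu00}.

\begin{theorem}[$p$-adic holomorphy conjecture for spherical varieties]\label{ThmB}
Assume that $G$ is unramified over $F$, that is, quasi-split and split by an unramified extension. If $s_0$ is a pole of \eqref{igusa}, then there is $e\in D(F)$ with $\Phi(h(e))\neq0$ such that
\[
\xi^{\ell(e)}=1\qquad\text{and}\qquad \ell(e)\re s_0\in\bZ.
\]
Hence $E(\cI,e)$ contains both $e^{2\pi\sqrt{-1}\re s_0}$ and a root of unity of the same order as $\xi$.
\end{theorem}

A reductive group over a number field is unramified at almost all places. So Theorem \ref{ThmB} gives Denef's conjecture in this setting for all test functions and all characters. If $G$ is split, no prime is excluded. The hypothesis on $G$ cannot be dropped: for odd $p$, the zeta function of $x^2-\varpi y^2$ twisted by the quadratic character has a pole, although $1$ is the only eigenvalue.

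\subs{Skew-symmetric matrices.}
For $X=\cM$ and $G=\GL_m(\bC)$ the answers are combinatorial. Put $n=\lfloor m/2\rfloor$, and let $\mathrm{Pf}_k$ be the upper left $2k\times2k$ Pfaffian. For a partition $\sigma=(\sigma_1\geq\dots\geq\sigma_n\geq\sigma_{n+1}=0)$, let $R_\sigma$ be the span of the $G$-translates of $g_\sigma=\prod_k\mathrm{Pf}_k^{\sigma_k-\sigma_{k+1}}$. Then $\bC[\cM]=\bigoplus_\sigma R_\sigma$ is the decomposition into irreducible modules, see \cite{AD80}. Set
\begin{align*}
&\Gamma(\cI):=\mathrm{conv}\{w\sigma\mid R_\sigma\subset\cI,\ w\in\mathfrak S_n\}+\mathbb R^n_{\geq0},\\
&C:=\{\lambda\in\mathbb R^n\mid0\leq\lambda_1\leq\dots\leq\lambda_n\},\qquad \bm a:=(2m-4i+1)_{1\leq i\leq n}.
\end{align*}
For $\lambda\in\mathbb R^n_{\geq0}$, let $N(\lambda)$ be the minimum of $\langle\,\cdot\,,\lambda\rangle$ on $\Gamma(\cI)$.

\begin{theorem}[Invariant ideals of skew-symmetric matrices]\label{ThmC}
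Let $\cI\subset\bC[\cM]$ be a non-zero proper $G$-stable ideal. Then:
\begin{enumerate}
\item $E(\cI)=\bigcup_\lambda\bm\mu_{N(\lambda)}$, where $\lambda$ runs over the primitive inner normals of facets of $\Gamma(\cI)$ with $N(\lambda)>0$.
\item For $\re s\geq0$,
\[
Z_{\cI}^{\mathrm{top},(d)}(s)=\frac{m!}{2^n}\sum_u\int_{\{\lambda\in C\,\mid\, N(\lambda)=\langle u,\lambda\rangle\}}e^{-\langle su+\bm a,\lambda\rangle}\,d\lambda,
\]
where $u$ runs over the weakly decreasing vertices of $\Gamma(\cI)$ in $d\bZ^n$. This function has a pole if $\Gamma(\cI)$ has a vertex in $d\bZ^n$, and is zero otherwise.
\item Fix any $F$ as above and generators $\bm f$ of $\cI$ over $\mathbb Q$. Then $E(\cI)$ is exactly the set of numbers $e^{2\pi\sqrt{-1}\re s_0}$, where $s_0$ is a pole of $\int_{\cM(\mathfrak o)}\|\bm f\|^s|g_\sigma\,dx|$ for some partition $\sigma$.
\end{enumerate}
\end{theorem}

N\'emethi and Veys \cite{NV12} proposed to strengthen the monodromy conjecture by finding a family of differential forms, containing the standard one, whose poles produce all the eigenvalues and nothing else. Part (3) does this for $p$-adic zeta functions. We do not prove its topological analogue.

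\begin{remark}
The vertices of $\Gamma(\cP_k)$ are the $0/1$-vectors with $k$ ones. So $Z_{\cP_k}^{\mathrm{top},(d)}(s)=0$ for every $d\geq2$, and for these $d$ none of the candidate poles in \cite[Theorem 1.2(2)]{CSXZ25} occurs. For $k=n$ the holomorphy conjecture needs this cancellation, because $E(\cP_n)=\{1\}$.
\end{remark}

\subs{Organization.}
Section \ref{prelim} recalls Verdier monodromy, topological zeta functions, and the local structure of spherical varieties. Section \ref{eigen} determines the eigenvalues. It uses the classification of reductive spherical subgroups once, in Lemma \ref{group}. Section \ref{holo} proves both forms of the holomorphy conjecture, and Section \ref{skew} proves Theorem \ref{ThmC}.

\section{Preliminaries}\label{prelim}

\subs{Verdier monodromy and topological zeta functions.}\label{zeta}
For $e\in D$, let $E(\cI,e)$ be the set of eigenvalues of the monodromy on the cohomology, in all degrees, of the Milnor fiber at $e$ of a local equation of $D$. By \cite{VPV10}, the set of Verdier monodromy eigenvalues is $E(\cI)=\bigcup_{e\in D}E(\cI,e)$. That paper uses the blow-up without normalizing. This makes no difference, since a Milnor fiber there is the disjoint union of the Milnor fibers at the points of $W$ above it.

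Let $\pi:Y\to W$ be a log resolution of $(W,D)$ that is functorial for smooth morphisms, see \cite[Chapter 3]{Kol07}. It is an isomorphism over $W\setminus D\cong X\setminus V(\cI)$, and algebraic group actions on the pair lift to it. Write $\pi^*D=\sum_iN_iE_i$ and $K_{Y/X}=\sum_i(\nu_i-1)E_i$. For a set $J$ of indices, let $E_J^\circ$ be the locus of points lying on $E_j$ exactly for $j\in J$. Then
\[
Z_{\cI}^{\mathrm{top},(d)}(s)=\sum_J\frac{\chi(E_J^\circ)}{\prod_{j\in J}(N_js+\nu_j)},\qquad
Z_{\cI,e}^{\mathrm{top},(d)}(s)=\sum_J\frac{\chi(E_J^\circ\cap\pi^{-1}(e))}{\prod_{j\in J}(N_js+\nu_j)},
\]
where both sums run over the sets $J$ such that $d\mid N_j$ for all $j\in J$. By weak factorization they can be computed on any log resolution, including one that has exceptional divisors with $N_i=0$, cf. \cite{DL92,LVP11}. The A'Campo-type formula of Van Proeyen and Veys has the following consequence.

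\begin{theorem}[\cite{VPV10}]\label{acampo}
If $\zeta\in E(\cI)$, then there are $e\in D$ and an index $i$ such that $\zeta^{N_i}=1$ and $\chi(E_i^\circ\cap\pi^{-1}(e))\neq0$.
\end{theorem}

\subs{Spherical varieties.}\label{sph}
Our reference is \cite{Tim11}. We write $\mathrm N$, $\mathrm C$, and $\mathrm Z$ for normalizers, centralizers, and centers, and $X^*(-)$ for character groups. Spherical varieties are normal by definition, and they have finitely many $B$-orbits. The weight lattice $\Lambda\subset X^*(B)$ consists of the weights of the rational $B$-eigenfunctions. A subgroup $H\subset G$ is spherical if $G/H$ is.

Let $S$ be an affine spherical $G$-variety. The ring of functions on its open orbit is multiplicity free, so an equivariant automorphism of this orbit acts by a scalar on each irreducible summand. It therefore extends to $S$. Consequently $S$ and all its non-empty $G$-stable open subsets have the same group $\Aut_G(S)$ of equivariant automorphisms, and this group is a closed subgroup of the torus $\mathrm{Hom}(\Lambda,\bC^*)$.

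\begin{theorem}[Local structure, {\cite{BLV86}, \cite[Theorem 15.17]{Tim11}}]\label{LST}
Let $W$ be a spherical $G$-variety, $e\in W$, and $B$ a Borel subgroup such that $Be$ is open in $Ge$. There are a parabolic subgroup $P\supset B$, a Levi subgroup $L\subset P$, and a locally closed affine subvariety $S\ni e$, stable under the stabilizer $L_e$, such that:
\begin{enumerate}
\item $L_e$ contains $[L,L]$;
\item $P\times^{L_e}S\to W$ is an open immersion;
\item $S$ is a spherical $L_e^\circ$-variety, and $S\cap Ge=\{e\}$.
\end{enumerate}
\end{theorem}

In particular, $P\times S\to W$ and $G\times S\to W$ are smooth. The construction depends only on $B$ and $e$, as follows. The open set in (2) is $W_0=\{x\mid e\in\overline{Bx}\}$, and $P$ is its stabilizer. The logarithmic derivative of the Cartier divisor $GW_0\setminus W_0$ is a map $W_0\to\mathfrak g^*$, well defined up to a constant, see \cite[Section 2]{Kno94}. Its fiber through $e$ is $LS$ and has stabilizer $L$. Finally, $S$ is the locus in this fiber where every invertible function takes the same value as at $e$. Hence $P$, $L$, and $S$ are defined over any subfield over which $G$, $B$, the $G$-variety $W$, and $e$ are defined.

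\section{Monodromy eigenvalues}\label{eigen}

\subs{Reductive spherical subgroups.}
We begin with the group-theoretic input.

\begin{lemma}\label{group}
Let $M$ be a connected semisimple group of adjoint type, and let $H$ be a connected reductive spherical subgroup with $\mathrm N_M(H)/H$ finite. Then:
\begin{enumerate}
\item $\mathrm C_M(H)\subset H$.
\item Every element of $\mathrm N_M(H)/H$ has order at most two.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\mathrm C_M(H)$ is the product, over the simple factors of $M$, of the centralizers of the projections of $H$. Its identity component lies in $H$, so it equals $\mathrm Z(H)^\circ$. Thus $\mathrm Z(H)^\circ$ splits along the simple factors of $M$, and $(M,H)$ is a product of pairs for which $(M,[H,H])$ is indecomposable. It suffices to treat one such pair.

These pairs were classified by Kr\"amer, Brion, and Mikityuk \cite{Kra79,Bri87,Mik86}, see also \cite[Section 10]{Tim11}. Up to isogeny and automorphisms, those with $\mathrm N_M(H)/H$ finite are the pairs of equal rank, the symmetric pairs, and the following:
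\begin{enumerate}
\item[(a)] $(\SL_{2a+1},\SP_{2a}\cdot\bC^*)$, $(\SO_7,\mathrm G_2)$, $(\SO_8,\mathrm G_2)$, $(\SO_9,\mathrm{Spin}_7)$, $(\SO_{10},\mathrm{Spin}_7\times\SO_2)$;
\item[(b)] $(\SL_{a+1}\times\SL_a,\SL_a\cdot\bC^*)$, $(\SO_{a+1}\times\SO_a,\SO_a)$;
\item[(c)] $(\SP_{2a+2}\times\SP_{2b+2},\ \SP_{2a}\times\SP_2\times\SP_{2b})$,\\
$(\SL_{a+2}\times\SP_{2b+2},\ \GL_a\times\SP_2\times\SP_{2b})$,\\
$(\SP_{2a+4}\times\SP_4,\ \SP_{2a}\times\SP_4)$,\\
$(\SP_{2a+2}\times\SP_{2b+2}\times\SP_{2c+2},\ \SP_{2a}\times\SP_{2b}\times\SP_{2c}\times\SP_2)$,\\
$(\SP_{2a+2}\times\SP_4\times\SP_{2b+2},\ \SP_{2a}\times\SP_2\times\SP_2\times\SP_{2b})$.
\end{enumerate}
In (c), the factors of $H$ with a parameter lie in a single factor of $M$, and the others are embedded diagonally.

If the ranks are equal, $H$ contains a maximal torus of $M$, which is its own centralizer.

Suppose $H=(M^\theta)^\circ$ for an involution $\theta$. The centralizer $T$ of a maximal torus of $H$ is a maximal torus of $M$ lying in a $\theta$-stable Borel subgroup. Since $\theta$ permutes the simple roots, which form a basis of $X^*(T)$, the group $T^\theta$ is connected and lies in $H$. An element $z\in\mathrm C_M(H)\subset T$ fixes $x_\alpha+\theta x_\alpha$ for each root vector $x_\alpha$. So $\alpha(z)=(\theta\alpha)(z)=1$ whenever $\theta\alpha\neq\alpha$, and $z\in T^\theta$.

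In the remaining cases we may compute in the displayed matrix groups modulo their centers, because $H$ is connected. We apply Schur's lemma to the standard representations.

In (a), the centralizers are $\bC^*$, $\{1\}$, $\{\pm1\}$, $\{\pm1_8\}$, and $\{\pm1_8\}\times\SO_2$. The third is central, and $-1_8\in\mathrm{Spin}_7$.

In (b), the centralizer is connected modulo the center, except for the orthogonal pair with $a$ even. There the extra element is $(\mathrm{diag}(-1_a,1),1_a)$, and its product with the central element $(1_{a+1},-1_a)$ lies in $H$.

In (c), the centralizer in $\SL_{a+2}$ is connected modulo the center. In each symplectic factor the standard representation has at most two blocks. Modulo the center, the centralizer is generated by the element acting as $-1$ on either one of them. We choose the block with a parameter and obtain an element of $H$. This leaves the middle factor $\SP_4$ of the last pair. There the generator differs from the element $-1$ of the first diagonal $\SP_2\subset H$ by an element of the centralizer in $\SP_{2a+2}$, which has just been treated.

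(2) By \cite{AV99}, there is a Weyl involution $\theta$ of $M$, that is, an involution inverting a maximal torus, which preserves $H$ and restricts to a Weyl involution of $H$. The class of a Weyl involution is central in $\mathrm{Out}(H)$. By (1), $\mathrm N_M(H)/H$ embeds in $\mathrm{Out}(H)$, so $\theta$ acts trivially on it. Twisting by $\theta$ turns an irreducible $M$-module $V$ into $V^*$. Hence, if $V^H\neq0$, an element of $\mathrm N_M(H)/H$ acts by the same scalar on the dual lines $V^H$ and $(V^*)^H$. This scalar is $\pm1$, so the square of the element acts trivially on $\bC[M/H]$.
\end{proof}

\subs{The local symmetry group.}\label{local}
We return to the setting of Theorem \ref{ThmA}. The variety $W$ is spherical. Fix $e\in D$ and take $S$ as in Theorem \ref{LST}. Let $A$ be the identity component of $\Aut_{L_e^\circ}(S)$, and let $M$ be the group of automorphisms of $S$ generated by $A$ and the image of $L_e^\circ$. It is connected and reductive, it acts faithfully, it fixes $e$, and $A=\mathrm Z(M)^\circ=\Aut_M(S)^\circ$.

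By complete reducibility, the ideal of $S\cap D$ is generated at $e$ by an $L_e^\circ$-eigenfunction $f$. Every non-empty closed stable subset of $S$ contains $e$, so $f$ generates this ideal everywhere. By \ref{sph}, $f$ is also an $A$-eigenfunction. Write $f(gx)=\eta(g)f(x)$ with $\eta\in X^*(M)$. Since $f$ is not constant, $\eta\neq0$.

\begin{definition}\label{ell}
Let $\ell(e)$ be the largest integer dividing $\eta$ in $X^*(M)$, and write $\eta=\ell(e)\eta_0$.
\end{definition}

Let $T_e$ be a maximal torus of $M$. A character of $T_e$ extends to $M$ if and only if it vanishes on the coroots. So $\eta_0$ is primitive in $X^*(T_e)$ as well. Theorem \ref{ThmA}(1) will show that $\ell(e)$ does not depend on $B$.

\begin{remark}
The torus $A$ need not act on $X$, but it cannot be left out. For odd $a\geq3$, let $\SL_a\times\bC^*$ act on $\bC^a\oplus(\bC^a)^*$, with $\bC^*$ acting by homotheties. This action is faithful and spherical, and the weight of the natural quadratic form is divisible by $2$. Yet $-1$ is not an eigenvalue.
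\end{remark}

The variety $U:=S\setminus D$ is affine and spherical, and it is smooth because $W\setminus D$ is. By Luna's slice theorem \cite{Lun73},
\[
U\cong M\times^HV
\]
for a reductive subgroup $H\subset M$, possibly disconnected, and an $H$-module $V$. The subgroups $H$ and $H^\circ$ are spherical.

\begin{lemma}\label{stab}
With this notation:
\begin{enumerate}
\item A maximal torus $T_H$ of $H$ is its own centralizer in $H$.
\item Every element of $H/H^\circ$ has order at most two.
\item Some one-parameter subgroup of $A$ contracts $S$ to $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The connected groups $\GL(V)^H$ and $\mathrm C_M(H)^\circ$ act on $U$ by the $M$-automorphisms $[g,y]\mapsto[g,ay]$ and $[g,y]\mapsto[gc,y]$. By \ref{sph}, these automorphisms belong to $A$.

The first group fixes $[1,0]$, so it is a subgroup of $H^\circ$. An element of $\mathrm Z(M)\cap H$ acts on $U$ as an element of this group. Since $M$ acts faithfully, we obtain
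\begin{equation}\label{center}
\mathrm Z(M)\cap H\subset H^\circ.
\end{equation}
Applying the second group to $[1,0]$ gives $\mathrm C_M(H)^\circ\subset AH$. The group $\mathrm N_M(H^\circ)/H^\circ=\Aut_M(M/H^\circ)$ is abelian, so $H$ acts trivially on its Lie algebra $(\mathfrak m/\mathfrak h)^{H^\circ}$. This Lie algebra is therefore the image of $\mathfrak m^H$, and hence of $\mathfrak a$. Thus
\begin{equation}\label{finite}
\big(\mathfrak m/(\mathfrak h+\mathfrak a)\big)^{H^\circ}=0.
\end{equation}

Let $\overline H$ be the image of $H^\circ$ in $\overline M=M/\mathrm Z(M)$. By \eqref{finite}, Lemma \ref{group} applies to $(\overline M,\overline H)$. By \eqref{center}, the map $H/H^\circ\to\mathrm N_{\overline M}(\overline H)/\overline H$ is injective. This proves (2).

Let $z\in H$ centralize $T_H$. An automorphism of $H^\circ$ fixing $T_H$ pointwise is conjugation by an element of $T_H$. So, after multiplying $z$ by an element of $T_H$, we may assume that $z$ centralizes $H^\circ$. By Lemma \ref{group}(1), its image lies in $\overline H$. Hence $z\in H^\circ$, and then $z\in T_H$. This proves (1).

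Since $A$ contains the homotheties of $V$, we have $\bC[S]^A\subset\bC[U]^A=\bC[M/HA]$. So the affine $M$-variety $S/\!/A$ has a dense orbit through a point fixed by $HA$. By \eqref{finite}, the reductive group $HA$ has finite index in its normalizer, and Luna's criterion \cite{Lun75} shows that this orbit is closed. As $S/\!/A$ has a fixed point, it is a point. Choose non-zero $A$-eigenfunctions in the maximal ideal of $e$ that generate $\bC[S]$. No non-trivial monomial in them is invariant, so their weights lie in an open half-space. This proves (3).
\end{proof}

\subs{Milnor fibers.}
We can now read off the eigenvalues from the equivariant cohomology of $M/H$.

\begin{proof}[Proof of Theorem \ref{ThmA}(1)]
Put $\ell=\ell(e)$. Near $e$, the pair $(W,D)$ is analytically the product of $(S,S\cap D)$ with a manifold. By Lemma \ref{stab}(3), $f$ is homogeneous for a positive grading of $\bC[S]$. So its Milnor fibration at $e$ is equivalent to the global fibration $f:U\to\bC^*$.

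Since $\eta_0$ is primitive, there is a one-parameter subgroup $\tau$ of $T_e$ with $\eta(\tau(t))=t^\ell$. The monodromy is induced by $\tau(e^{2\pi\sqrt{-1}/\ell})$, whence $E(\cI,e)\subset\bm\mu_\ell$.

For the converse, let $\mathcal K$ be a rank one local system on $\bC^*$ with monodromy in $\bm\mu_\ell$. By the Wang sequence, it suffices to show that $H^*(U,f^*\mathcal K)\neq0$ for every such $\mathcal K$. The unit $f$ is constant on the fibers of the vector bundle $U\to M/H$. After scaling, $f([g,y])=\eta_0(g)^\ell$, and $\eta_0$ maps $H$ to $\bm\mu_\ell$. The cover of $M/H$ obtained by extracting an $\ell$-th root of $f$ is $M\times^H\bm\mu_\ell$. So $f^*\mathcal K$ is the pull-back of the equivariant local system $\mathcal L$ on $M/H$ attached to a character $\varepsilon$ of $H/H^\circ$. Its equivariant cohomology is
\[
H_M^*(M/H,\mathcal L)=\big(H^*(BH^\circ,\bC)\otimes\varepsilon\big)^{H/H^\circ}=\big(\bC[\mathfrak t_H]\otimes\varepsilon\big)^{\mathrm N_H(T_H)/T_H}.
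\]
By Lemma \ref{stab}(1), the finite group $\mathrm N_H(T_H)/T_H$ acts faithfully on $\mathfrak t_H$. Each of its irreducible representations therefore occurs in $\bC[\mathfrak t_H]$, and the displayed space is non-zero. The Leray spectral sequence over $BM$ now gives $H^*(U,f^*\mathcal K)=H^*(M/H,\mathcal L)\neq0$.
\end{proof}

\subs{Rees valuations.}
The next lemma is stated for all $B$-orbits because Section \ref{skew} needs this generality.

\begin{lemma}\label{saturated}
Assume that $\Lambda$ is saturated in $X^*(B)$. Let $e\in D$ lie on the component with valuation $v$. Then some one-parameter subgroup of $B_e$ acts with weight $v(\cI)$ on the fiber of $\cO_W(D)$ at $e$. If $Be$ is open in $Ge$, it can be chosen in $L_e$.
\end{lemma}

\begin{proof}
Suppose first that $Be$ is open in $Ge$, and let $T$ be a maximal torus of $B\cap L$. The valuation $v$ defines a linear form on $\Lambda$, which extends to $X^*(T)$. So there is a one-parameter subgroup $\tau$ of $T$ with $g(\tau(t)x)=t^{v(g)}g(x)$ for every rational $B$-eigenfunction $g$.

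The orbit $Le$ is closed in the affine variety $LS$, and $[L,L]$ acts trivially on it. By complete reducibility, the $L$-eigenfunctions on $Le$ and the $L$-eigensections of $\cO_W(-D)|_{Le}$ lift to $LS$. They then extend to $B$-eigenfunctions on $W_0$. Lifts of the first kind are invertible at $e$, so $v$ vanishes on them. As they separate the points of $Le$, the subgroup $\tau$ fixes $e$. A lift of the second kind is an equation of $D$ at $e$, and $\tau$ multiplies it by $t^{v(\cI)}$.

Otherwise we use descending induction on $\dim Be$. There is a minimal parabolic subgroup $P'\supsetneq B$ with $\dim P'e>\dim Be$. Then $P'_e$ and $B_e$ have the same dimension, and hence the same identity component. Choose $g\in P'$ with $Bge$ open in $P'e$. The one-parameter subgroup found for $ge$, conjugated by $g^{-1}$, lies in $(P'_e)^\circ\subset B_e$ and has the required weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(2)]
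At a general point of the component with valuation $v$, the divisor $D$ is defined by the $v(\cI)$-th power of a coordinate. This gives the first inclusion.

Let $e$ be any point of that component. By Lemma \ref{stab}(2), the function $g\mapsto\eta_0(g)^2$ descends to $M/H$. So $f^2$ is the $\ell(e)$-th power of a rational function on $S$, and $\ell(e)$ divides $2v(\cI)$. If $\Lambda$ is saturated, Lemma \ref{saturated} gives a cocharacter of $M$ whose pairing with $\eta$ is $v(\cI)$, so $\ell(e)$ divides $v(\cI)$. Both remaining assertions now follow from part (1).
\end{proof}

\section{Holomorphy conjecture}\label{holo}

\subs{Topological zeta functions.}
Here it is enough to count the fixed points of $T_e$.

\begin{proof}[Proof of Theorem \ref{ThmA}(3)(4)]
Both $P\times S\to W$ and $P\times S\to S$ are smooth. So $Y_S:=\pi^{-1}(S)$ is the functorial log resolution of $(S,S\cap D)$, and it is transversal to the strata $E_J^\circ$. The action of $M$ lifts to $Y_S$. It preserves $\pi^{-1}(e)$ and, since $M$ is connected, each $E_i\cap Y_S$. The spherical variety $Y_S$ has finitely many $M$-orbits, each containing finitely many $T_e$-fixed points. Therefore
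\begin{equation}\label{count}
\chi(E_J^\circ\cap\pi^{-1}(e))=\#\big(E_J^\circ\cap\pi^{-1}(e)\big)^{T_e}\geq0.
\end{equation}

At a fixed point $y$ counted in \eqref{count}, we have $\pi^*f=u\prod_{j\in J}y_j^{N_j}$, with $u$ a unit and $y_j$ an equation of $E_j\cap Y_S$. Hence $\eta=\sum_{j\in J}N_j\alpha_j$ in $X^*(T_e)$, where $\alpha_j$ is the weight of the normal line to $E_j$ at $y$. If $d$ divides all these $N_j$, then it divides $\ell(e)$. This proves (3).

If $Z_{\cI,e}^{\mathrm{top},(d)}(s)$ has a pole, then $d\mid\ell(e)$ by (3), and there is an eigenvalue of order $d$ by (1). Conversely, suppose that $d$ divides the order of an eigenvalue. Theorem \ref{acampo} gives $e$ and $i$ with $d\mid N_i$ and $\chi(E_i^\circ\cap\pi^{-1}(e))\neq0$. By \eqref{count}, the rational function $Z_{\cI,e}^{\mathrm{top},(d)}(s)$ is positive for $s>0$. It tends to $0$ at infinity, so it has a pole. This proves (4).

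Finally, suppose that $d$ divides the order of no eigenvalue, so that it divides no $\ell(e)$. Let $J\neq\varnothing$ with $d\mid N_j$ for all $j\in J$. We have shown that all fibers of $E_J^\circ\to D$ have Euler characteristic zero. Hence $\chi(E_J^\circ)=0$, and only $J=\varnothing$ contributes to $Z_{\cI}^{\mathrm{top},(d)}(s)$.
\end{proof}

\subs{Igusa zeta functions.}
The polar part of a zeta integral inherits the symmetries of the integrand. This idea is classical for prehomogeneous vector spaces, see \cite{KSZ90,Igu00}. We need a version in which the symmetries act only on a slice.

\begin{lemma}\label{polar}
Let $Q$ be $G$ or a Borel $F$-subgroup. In \eqref{igusa}, allow $\omega$ to be any non-zero regular top form whose divisor is the restriction of a $Q$-stable divisor $\Delta$ on $X$. If $s_0$ is a pole of $Z(s)$, then there is $e\in D(F)$ with $\Phi(h(e))\neq0$ that has the following property.

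Let $S\ni e$ be a locally closed $F$-subscheme of $W$ such that $Q\times S\to W$ is smooth at $(1,e)$ and $e$ is isolated in $S\cap Qe$. Let $T$ be an $F$-torus acting on $S$, fixing $e$, and preserving $S\cap D$ and $S\cap h^{-1}(\Delta)$. Put $\eta(t)=(t^*f/f)(e)$, where $f$ is a local equation of $S\cap D$. Then $(\re s_0)\,\eta\in X^*(T)$, and $\xi\circ\eta$ is trivial on the maximal compact subgroup of $T(F)$.
\end{lemma}

\begin{proof}
Since $h$ is proper, $Z(s)$ is an integral over the compact open subset $\{\Phi\circ h\neq0\}$ of $W(F)$. Call a point of this set \textit{polar} if each of its neighborhoods contains a compact open set over which the integral has a pole at $s_0$. Polar points exist by compactness. They lie in $D$, because $\|\bm f\|$ is locally constant off $D$. Let $e$ be a polar point with $\dim Qe$ maximal. There are finitely many $Q$-orbits, so all points of $S(F)\setminus\{e\}$ near $e$ lie in orbits of larger dimension. None of them is polar.

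Choose a smooth $F$-subvariety $Q'\subset Q$ through $1$ whose tangent space is complementary to that of $Q_e$. Near $(1,e)$, the fiber of $Q\times S\to W$ over $e$ is $Q_e\times\{e\}$. So $Q'\times S\to W$ is \'etale at $(1,e)$. In particular it is a local homeomorphism on $F$-points, and $S$ is normal at $e$.

Near $e$, the divisor of the rational form $h^*\omega$ agrees with the $Q$-stable divisor $K_{W/X}+h^*\Delta$. Its pull-back to $Q'\times S$ therefore comes from $S$. By normality, near $(1,e)$ the form $h^*\omega$ becomes a unit times $\omega'\wedge\omega_S$, where $\omega'$ is a local volume form on $Q'$ and $\omega_S$ is a rational top form on $S$. Likewise $\bm f$ becomes $f$ times a nowhere zero vector. So the integral over a small box $\Omega'\times\Omega$ near $(1,e)$ equals $c\,q^{bs}\,\mathrm{vol}(\Omega')\,J_\Omega(s)$ for fixed constants $c$ and $b$, where
\[
J_\Omega(s)=\int_{\Omega\setminus D}\xi(f)\,|f|^s\,|\omega_S|.
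\]
Here $c\neq0$ since $e$ is polar. By the first paragraph, $J_\Omega$ is regular at $s_0$ when $e\notin\Omega$. Hence the polar part of $J_\Omega$ at $s_0$ is the same for all small compact open neighborhoods $\Omega$ of $e$, and it is non-zero.

The connected group $T$ preserves the divisor of $\omega_S$ near $e$. So $\kappa(t)=(t^*\omega_S/\omega_S)(e)$ is a character of $T$ defined over $F$. For $t\in T(F)$ and small enough $\Omega\ni e$, a change of variables gives
\[
J_{t\Omega}(s)=\xi(\eta(t))\,|\eta(t)|^s\,|\kappa(t)|\,J_\Omega(s).
\]
Comparing leading coefficients at $s_0$, we find $\xi(\eta(t))\,|\eta(t)|^{s_0}|\kappa(t)|=1$. On the maximal compact subgroup this reads $\xi\circ\eta=1$. Taking absolute values at $t=\tau(\varpi)$ shows that $(\re s_0)\eta+\kappa$ vanishes on every cocharacter $\tau$ defined over $F$. As $\eta$ and $\kappa$ are defined over $F$, it follows that $(\re s_0)\eta=-\kappa$.
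\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Take $e$ from Lemma \ref{polar} with $Q=G$ and $\Delta=0$. Since $G$ is quasi-split and $G(F)$ is Zariski dense, there is a Borel $F$-subgroup $B$ with $Be$ open in $Ge$. Then $L$ and $S$ in Theorem \ref{LST} are defined over $F$.

A maximal $F$-torus $T$ of $B\cap L$ is a maximal torus of $B$, so it splits over an unramified extension. The same holds for the maximal torus $T_0=(T\cap L_e)^\circ$ of $L_e^\circ$. The embedding of $A$ described in \ref{sph} is Galois equivariant. It exhibits $A$ as an $F$-subtorus of a quotient of $T_0$, acting on $S$ over $F$. Thus the maximal torus $T_e$ of $M$ generated by $A$ and the image of $T_0$ is an unramified $F$-torus.

Apply Lemma \ref{polar} to $S$ and $T_e$. Since $\eta=\ell(e)\eta_0$ with $\eta_0$ primitive, we get $\ell(e)\re s_0\in\bZ$. The kernel of $\eta_0$ is an unramified torus. By Lang's theorem and Hensel's lemma, $\eta_0:T_e(\mathfrak o)\to\mathfrak o^*$ is surjective. Hence $\xi^{\ell(e)}=1$. The last assertion follows from Theorem \ref{ThmA}(1).
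\end{proof}

\section{Skew-symmetric matrices}\label{skew}

\subs{A log resolution.}\label{toroidal}
Blow up the strict transforms of $V(\cP_1),\dots,V(\cP_n)$ in turn, as in \cite[Section 4]{CSXZ25}. The result is the space $\cM^n$ of complete skew forms, see also \cite{Tha99}. It carries a simple normal crossings divisor $E_1+\dots+E_n$. The divisor $E_i$ has log discrepancy $\binom{m-2i+2}{2}$, and $\cP_k$ pulls back to the ideal of $\sum_{i\leq k}(k-i+1)E_i$.

The stratum $E_J^\circ$ of $\cM^n$ fibers over the flag variety of successive kernels. The fiber is a product of spaces of non-degenerate skew forms, each taken up to scalars, except for the first one when $1\notin J$. Such a space has a point fixed by the diagonal torus only if it consists of $2\times2$ forms up to scalars. So $\chi(E_J^\circ)=0$ unless $J=\{1,\dots,n\}$. In that case the stratum is a flag variety with Euler characteristic $m!/2^n$.

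For $\lambda\in C\cap\bZ^n$, let $v_\lambda$ be the monomial valuation with weight $\lambda_i-\lambda_{i-1}$ along $E_i$, where $\lambda_0=0$. It is $G$-invariant and has log discrepancy $\langle\bm a,\lambda\rangle$. At any point of $\cM^n$, a general translate of $\mathrm{Pf}_k$ generates the pull-back of $\cP_k$. So $R_\sigma$ generates an invertible monomial ideal, on which $v_\lambda$ takes the value $\langle\sigma,\lambda\rangle$. Thus $\cI\cO_{\cM^n}$ is a monomial ideal, and $v_\lambda(\cI)=N(\lambda)$ by the rearrangement inequality.

Choose a unimodular subdivision of $C$ on whose cones $N$ is linear. The corresponding toroidal modification $Y'\to\cM^n$ is a log resolution of $\cI$, defined over $\mathbb Q$. Its boundary divisors correspond to the primitive generators $\lambda$ of the rays, and have numerical data $(N(\lambda),\langle\bm a,\lambda\rangle)$.

\begin{proof}[Proof of Theorem \ref{ThmC}(1)(2)]
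Up to sign, the weight of $g_\sigma$ is $(\sigma_1,\sigma_1,\dots,\sigma_n,\sigma_n)$, followed by $0$ if $m$ is odd. So the weight lattice is saturated. By Theorem \ref{ThmA}(2), part (1) reduces to finding the Rees valuations.

By \ref{toroidal}, the integral closure of $\cI^k$ is $\bigoplus_{\sigma\in k\Gamma(\cI)}R_\sigma$. The Rees valuations form the unique irredundant set of valuations that defines all these closures, see \cite[Chapter 10]{HS06}. A weakly decreasing vector $x\geq0$ lies in $\Gamma(\cI)$ if and only if $\langle x,\lambda\rangle\geq N(\lambda)$ for all facet normals $\lambda\in C$ with $N(\lambda)>0$.

None of these inequalities is redundant. Indeed, a point $x$ of the facet with normal $\lambda$ has $x_i\geq x_j$ whenever $\lambda_i<\lambda_j$, and the facet is stable under the stabilizer of $\lambda$ in $\mathfrak S_n$. So the weakly decreasing part of the facet has dimension $n-1$. A slightly smaller multiple of a general rational point of this part violates only the inequality of $\lambda$. The Rees valuations are therefore the $v_\lambda$ for these primitive normals. Since $\Gamma(\cI)$ is symmetric, this proves (1).

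For (2), the stratum of $Y'$ attached to a cone of the subdivision is a torus bundle over a stratum of $\cM^n$. Its Euler characteristic is $m!/2^n$ if the cone has dimension $n$, and zero otherwise. On an $n$-dimensional cone $C'$ we have $N=\langle u,\cdot\,\rangle$ for a weakly decreasing vertex $u$ of $\Gamma(\cI)$. The generators $\lambda^1,\dots,\lambda^n$ of $C'$ form a basis of $\bZ^n$. So $d$ divides all $N(\lambda^j)$ if and only if $u\in d\bZ^n$, and
\[
\prod_{j=1}^n\frac1{N(\lambda^j)s+\langle\bm a,\lambda^j\rangle}=\int_{C'}e^{-\langle su+\bm a,\lambda\rangle}\,d\lambda.
\]
Summing over the cones gives the formula. By symmetry, every weakly decreasing vertex arises from some $C'$. Each term is positive for $s>0$, and it tends to $0$ at infinity because $u\neq0$. So a non-empty sum has a pole.
\end{proof}

\subs{Eigenvalues from poles.}
Let $B$ be the group of lower triangular matrices. The divisor of $g_\sigma\,dx$ is $B$-stable.

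\begin{proof}[Proof of Theorem \ref{ThmC}(3)]
Let $s_0$ be a pole, and take $e$ from Lemma \ref{polar} with $Q=B$ and $\omega=g_\sigma\,dx$. Let $T$ be a maximal $F$-torus of $B_e$, which is split. On a $T$-stable affine neighborhood of $e$, choose $T$-eigenfunctions over $F$ that vanish at $e$ and restrict to local coordinates on $Be$. Their zero scheme $S$ satisfies the hypotheses of Lemma \ref{polar}, by the Jacobian criterion. Hence $(\re s_0)\eta\in X^*(T)$.

The one-parameter subgroup of Lemma \ref{saturated} is conjugate in $B_e$ to a cocharacter of $T$. Pairing with it gives $v(\cI)\re s_0\in\bZ$ for a Rees valuation $v$. So $e^{2\pi\sqrt{-1}\re s_0}\in E(\cI)$.

Conversely, let $\lambda\in C$ be a primitive facet normal with $N(\lambda)>0$. Suppose that $\sigma+\bm a=cx$ with $c>0$ and $x$ on that facet, so that $c=\langle\sigma+\bm a,\lambda\rangle/N(\lambda)$. On $Y'$, the regular form $g_\sigma\,dx$ vanishes to order $\langle\sigma+\bm a,\lambda'\rangle-1$ along the divisor of a ray $\lambda'$. Moreover $\langle\sigma+\bm a,\lambda'\rangle\geq cN(\lambda')$, with equality for $\lambda'=\lambda$. So the integral converges for $s>-c$. It diverges at $s=-c$, because the $F$-points above $\cM(\mathfrak o)$ are Zariski dense in the divisor of $\lambda$. As the integrand is non-negative, $-c$ is a pole.

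The cone over the weakly decreasing part of the facet has dimension $n$, so it contains arbitrarily large balls. It therefore contains points $\sigma+\bm a$, with $\sigma$ a partition, in every class of $\bZ^n$ modulo $N(\lambda)$. Since $\lambda$ is primitive, the numbers $e^{-2\pi\sqrt{-1}c}$ exhaust $\bm\mu_{N(\lambda)}$. By part (1), every eigenvalue arises in this way.
\end{proof}

\end{document}
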